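\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\AA{{\mathbb A}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\FFF{\overline{\mathbb F}}
\def\HH{{\mathbb H}}
\def\KK{{\mathbb K}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\OO{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\Die{Dieudonn\'e }
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

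\begin{document}
\title[Zarhin's trick over finite fields]
{Polarizations and Zarhin's trick \\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zarhin proved that $(A\times A^\vee)^4$ has a principal polarization for every abelian variety $A$. We prove that over a finite field the exponent $4$ can be replaced by $2$, but not by $1$, and that $A$ is a direct factor of a principally polarized variety of dimension at most $3\dim A$. The main tool is a local-global theorem. It decides which families of pairings on the Tate and \Die modules of a given abelian variety come from a polarization of this variety.
\end{abstract}

\maketitle

\section{Introduction.}
\subsection{Deligne modules and principal polarizations.}
Deligne~\cite{Del} described ordinary abelian varieties over a finite field $\FF_q$ as lattices with a Frobenius operator. Centeleghe and Stix~\cite{CS15,CS23} and Rybakov~\cite{Ry} found descriptions of this kind for varieties that need not be ordinary. All these theorems concern varieties without a polarization, while moduli spaces and Jacobians involve polarized ones.

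Howe described polarizations of ordinary Deligne modules and determined the ordinary isogeny classes that contain a principally polarized variety~\cite{Ho95}. For an arbitrary isogeny class he constructed an obstruction to the existence of such a variety, and obtained the following result.

\begin{thm}\cite{Ho96}\label{Howe_thm}
A simple abelian variety of odd dimension over a finite field is isogenous to a principally polarized variety.
\end{thm}

In this paper we fix the variety itself, and not only its isogeny class. The basic general result in this setting is the quaternion trick of Zarhin. We denote the dual of an abelian variety $A$ by $A^\vee$.

\begin{thm}\cite[Section 7]{Za}\label{Zarhin_thm}
For an abelian variety $A$ over any field, $(A\times A^\vee)^4$ has a principal polarization.
\end{thm}

The proof starts with a polarization of $A$ whose kernel is killed by an integer $M$, and writes $-1$ as a sum of four squares modulo $M$. If one square or two squares are enough, the same proof gives the exponent $1$ or $2$. This never happens when $4$ divides $M$. We show that over a finite field the exponent $2$ is nevertheless always sufficient. Let $f_A$ be the Weil polynomial of $A$.

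\begin{thm}\label{main_thm}
Let $A$ be an abelian variety of dimension $g$ over $\FF_q$.
\begin{enumerate}
\item The variety $(A\times A^\vee)^2$ has a principal polarization over $\FF_q$.
\item Assume that each non-real root of $f_A$ has even multiplicity, and that the multiplicity of each real root is divisible by $4$. Then $A\times A^\vee$ has a principal polarization over $\FF_q$.
\item There exists an abelian variety $C$ over $\FF_q$ of dimension at most $2g$ such that $f_C$ and $f_A$ have the same roots, and $A\times C$ has a principal polarization over $\FF_q$.
\end{enumerate}
\end{thm}

The exponent in $(1)$ is optimal, and for roots of degree greater than $2$ the parity condition in $(2)$ cannot be dropped.

\begin{thm}\label{sharp_thm}
Let $A_0$ be an abelian variety over $\FF_q$ such that all its endomorphisms over $\FFF_q$ are defined over $\FF_q$. Assume that $f_{A_0}$ has a root $\pi$ of odd multiplicity with $[\QQ(\pi):\QQ]>2$. Then over $\FFF_q$ there exists a variety $A$ isogenous to $A_0$ such that for every odd $n$ the variety $(A\times A^\vee)^n$ has no principal polarization.
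\end{thm}

For instance, this applies to every simple ordinary isogeny class of dimension at least $2$ over $\FFF_q$. In Proposition~\ref{example_prop} we give the Deligne module of an abelian surface over $\FF_7$ that is not a direct factor of any principally polarized fourfold. Thus in Theorem~\ref{main_thm}.(3) one cannot always take $\dim C=g$.

\subsection{A local-global theorem.}
Let $X$ and $Y$ be abelian varieties over a field $k$. For every prime $\ell$, including the characteristic, put $\Hom(X,Y)_\ell=\Hom(X,Y)\otimes\ZZ_\ell$. An element of this group is \emph{invertible} if it has a two-sided inverse in $\Hom(Y,X)_\ell$. Let $U_\ell$ be the group of units of $\End(X)_\ell$, and let $S(X)\subset\Hom(X,X^\vee)$ be the group of symmetric homomorphisms.

\begin{deff}
\emph{An adelic form} on $X$ is a family $h=(h_\ell)$ of elements $h_\ell\in S(X)\otimes\ZZ_\ell$ such that all $h_\ell$ become invertible over $\QQ_\ell$, and almost all $h_\ell$ are invertible. It is \emph{principal} if all $h_\ell$ are invertible. Two adelic forms $h$ and $h'$ are \emph{isomorphic} if for every $\ell$ we have $h'_\ell=u_\ell^\vee h_\ell u_\ell$ with $u_\ell\in U_\ell$.
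\end{deff}

A symmetric isogeny $X\to X^\vee$ defines an adelic form. This form is principal if and only if the isogeny is an isomorphism.

Let $k=\FF_q$. By Tate's theorem, an adelic form is a family of alternating pairings on the Tate modules and the \Die module of $X$ that are compatible with Frobenius. No positivity is involved. Let $K$ be the center of $\End^\circ(X)$, let $K^+\subset K$ be the maximal totally real subalgebra, and let $\AA_{K^+,f}^*$ be the group of finite id\`eles of $K^+$. In Section~\ref{norm_sec} we recall the norm maps
\[\nu:S(X)\otimes\QQ\to K^+\quad\text{and}\quad N:\End^\circ(X)^*\to (K^+)^*.\]
They are polynomial, and $\nu(u^\vee hu)=N(u)\nu(h)$. Put
\[\Cl^+(X)=\AA_{K^+,f}^*\Big/\Big(K^+_{>0}\cdot\prod_\ell N(U_\ell)\Big),\]
where $K^+_{>0}$ is the group of totally positive elements.

\begin{thm}\label{LG_thm}
Let $X$ be an abelian variety over $\FF_q$. An adelic form $h$ on $X$ is isomorphic to a polarization of $X$ if and only if the id\`ele $(\nu(h_\ell))$ is trivial in $\Cl^+(X)$. In particular, $X$ has a principal polarization if and only if it has a principal adelic form with this property.
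\end{thm}

\subsection{Changing the index.}
Let $k$ be arbitrary again. Write $\End^\circ(X)=\prod_i E_i$ with simple algebras $E_i$. Let $K_i$ be the center of $E_i$, and let $K_i^+$ be its maximal totally real subfield. For every real place $v$ of $K_i^+$ we have
\[E_i\otimes_{K_i^+,v}\RR\cong\Mat_{t_i}(\KK_i),\qquad \KK_i\in\{\RR,\CC,\HH\},\]
where $\KK_i$ and $t_i=t_i(X)$ do not depend on $v$. A symmetric isogeny $h:X\to X^\vee$ gives a Hermitian matrix in this algebra. Denote by $\ind_v(h)$ the number of its negative eigenvalues. Then $h$ is a polarization if and only if all the numbers $\ind_v(h)$ vanish.

\begin{thm}\label{index_thm}
Let $h:X\to X^\vee$ be a symmetric isogeny over a field $k$. Assume that
\begin{enumerate}
\item $\ind_v(h)$ is even for every $i$ and every real place $v$ of $K_i^+$;
\item if $\KK_i=\RR$, then the sum of $\ind_v(h)$ over the real places of $K_i^+$ is divisible by $4$.
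\end{enumerate}
Then $X$ has a polarization that is isomorphic to $h$ as an adelic form.
\end{thm}

\begin{corollary}\label{any_field}
Let $A$ be an abelian variety over a field $k$, and let $n\geq 1$. Assume that all the numbers $nt_i(A)$ are even, and that $4$ divides $nt_i(A)[K_i^+:\QQ]$ whenever $\KK_i=\RR$. Then $(A\times A^\vee)^n$ has a principal polarization.
\end{corollary}

For $n=4$ this is Theorem~\ref{Zarhin_thm}. For $n=2$ the assumption fails only if $\End^\circ(A)$ has a factor $\Mat_m(L)$, where $L$ is a totally real field and $m[L:\QQ]$ is odd. Over a finite field there are no such factors.

\begin{rem}
The proofs use strong approximation and Galois cohomology on homogeneous spaces. This method goes back to Eichler and Kneser; for its general form see~\cite{BR} and~\cite{CTX}. Kottwitz used Galois cohomology to classify polarized abelian varieties over finite fields up to isogeny~\cite{Ko92}. Strong approximation is what allows us to keep the variety fixed.
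\end{rem}

\begin{rem}
We do not determine the least possible dimension of $C$ in Theorem~\ref{main_thm}.(3). Our results also stop short of the stronger question whether $A\times C$ can be chosen to be a Jacobian when the dimension of $C$ is not bounded.
\end{rem}

\section{Preliminaries}
All homomorphisms and polarizations are defined over the base field. We write $\End^\circ(X)$ for $\End(X)\otimes\QQ$, and $\Nrd$ for the reduced norm of a simple algebra over its center.

\subsection{Symmetric homomorphisms.}
Fix a polarization $\lambda_0$ of $X$. Let $\dagger$ be the Rosati involution on $E=\End^\circ(X)$, and let $E^+$ be the space of elements fixed by $\dagger$. We identify $S(X)\otimes\QQ$ with $E^+$ by $h\mapsto\lambda_0^{-1}h$. Under this identification $u^\vee hu$ becomes $u^\dagger hu$.

We use the following facts from~\cite[IV.20--21]{Mum}. The involution $\dagger$ is positive. It preserves each factor $E_i$, and at a real place of $K_i^+$ it is the conjugate transposition of $\Mat_{t_i}(\KK_i)$ for a suitable isomorphism. We say that an element of $E^+$ is \emph{positive} if all the corresponding Hermitian matrices are positive definite. Polarizations are exactly the positive elements of $S(X)$.

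Let $h$ be a symmetric isogeny. The eigenvalues of $\lambda_0^{-1}h$ are real and non-zero for every positive $\lambda_0$, and positive elements form a convex cone. Hence $\ind_v(h)$ does not depend on $\lambda_0$. In particular, it is additive for products. By Sylvester's law, $\ind_v(u^\vee hu)=\ind_v(h)$ for $u\in E^*$.

\subsection{Tate's theorems.}\label{Tate_sec}
Let $k=\FF_q$ have characteristic $p$. For $\ell\neq p$ the group $\Hom(X,Y)_\ell$ is the group of Galois equivariant maps $T_\ell(X)\to T_\ell(Y)$, and $\Hom(X,Y)_p$ is the group of maps of covariant \Die modules $M_*(X)\to M_*(Y)$; see~\cite{Ta66,WM}.

The factors $E_\pi$ of $\End^\circ(X)$ correspond to the Galois orbits of roots $\pi$ of $f_X$. The center of $E_\pi$ is $K_\pi=\QQ(\pi)$, and the degree of $E_\pi$ is the multiplicity of $\pi$. If $\pi$ is not real, then $K_\pi$ is a CM-field. In this case $\KK_\pi=\CC$, the number $t_\pi$ is the multiplicity of $\pi$, and the $\pi$-isotypic part of $X$ has dimension $t_\pi[K_\pi^+:\QQ]$. If $\pi$ is real, then $E_\pi$ is ramified at all real places. In this case $\KK_\pi=\HH$, and $t_\pi$ is half of the multiplicity of $\pi$.

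\subsection{Norms and homogeneous spaces.}\label{norm_sec}
Let $k$ be arbitrary. Define $\nu_i:E_i^+\to K_i^+$ as follows. If $\KK_i\neq\HH$, it is the reduced norm. If $\KK_i=\HH$, it is the pfaffian norm, that is, the polynomial function with $\nu_i^2=\Nrd$ and $\nu_i(1)=1$; see~\cite[Section 2]{KMRT}. At a real place, $\nu_i$ is the product of the $t_i$ eigenvalues of a Hermitian matrix. Therefore
\begin{equation}\label{sign_eq}
\text{the sign of }\nu_i(h)\text{ at }v\text{ is equal to }(-1)^{\ind_v(h)}.
\end{equation}
We have $\nu_i(u^\dagger hu)=N_i(u)\nu_i(h)$, where $N_i$ is given in the table below. Put $\nu=(\nu_i)$ and $N=(N_i)$. If $\lambda_0$ is replaced by another positive element $\lambda_1$, then $\nu$ is divided by the totally positive element $\nu(\lambda_1)$.

Let $G_i$ be the group of elements of $E_i$ of reduced norm $1$, regarded as an algebraic group over $K_i^+$. It is semi-simple and simply connected. For $a\in(K_i^+)^*$ it acts by $h\mapsto u^\dagger hu$ on the variety
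\[Y_{i,a}=\{h\in E_i^+\mid\nu_i(h)=a\}.\]
Over an algebraic closure, with $t=t_i$, we get the following picture.
\[\begin{array}{c|c|c|c|c}
\KK_i & N_i(u) & G_i & Y_{i,a} & \text{stabilizer}\\ \hline
\RR & \Nrd(u)^2 & \SL_t & \text{symmetric matrices, }\det=a & \SO_t\\
\CC & N_{K_i/K_i^+}\Nrd(u) & \SL_t\times\SL_t & \text{all matrices, }\det=a & \SL_t\\
\HH & \Nrd(u) & \SL_{2t} & \text{alternating matrices, }\mathrm{Pf}=a & \Sp_{2t}
\end{array}\]
In every case $Y_{i,a}$ is a homogeneous space with a connected stabilizer. If $\KK_i\neq\RR$, the stabilizer is simply connected. We denote by $G$ the product of the Weil restrictions to $\QQ$ of the groups $G_i$. For $a\in(K^+)^*$ we define $Y_a$ in the same way.

\subsection{Galois cohomology.}
Let $L$ be a number field.

\begin{thm}\cite[Theorems 6.4, 6.6, and 7.12]{PR}\label{sc_thm}
Let $H$ be a simply connected semi-simple group over $L$.
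\begin{enumerate}
\item If $v$ is a finite place, then $H^1(L_v,H)=1$.
\item A class in $H^1(L,H)$ that is trivial at all real places is trivial.
\item If each $L$-simple factor of $H$ is non-compact at some infinite place, then $H(L)$ is dense in $H(\AA_{L,f})$.
\end{enumerate}
\end{thm}

For a connected reductive group $H$ over $L$ denote by $P(H)$ the torsion subgroup of the Galois coinvariants of the algebraic fundamental group of $H$. Denote by $P_v(H)$ the same group for $H$ over $L_v$. There is a natural map $P_v(H)\to P(H)$.

\begin{thm}\cite[1.2, 2.5, and 2.6]{Ko86}\label{Kottwitz_thm}
There are natural maps $\kappa_v:H^1(L_v,H)\to P_v(H)$. They are bijective if $v$ is finite or $H$ is a torus. A family of classes $c_v\in H^1(L_v,H)$, almost all of them trivial, comes from $H^1(L,H)$ if and only if $\sum_v\kappa_v(c_v)=0$ in $P(H)$.
\end{thm}

If a group $G$ acts on a homogeneous space $Y$, and $H$ is the stabilizer of a point of $Y(L)$, then the $G(L)$-orbits in $Y(L)$ correspond bijectively to the elements of the kernel of $H^1(L,H)\to H^1(L,G)$; see~\cite[I.5.4]{Se}. The same holds over $L_v$.

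Finally, the reduced norm of a central simple algebra over a non-archimedean local field is surjective. Over a number field its image consists of the elements that are positive at the ramified real places~\cite[Theorems 33.4 and 33.15]{MO}.

\section{A local-global theorem}
\subsection{From rational polarizations to polarizations.}
Let $X$ be an abelian variety over an arbitrary field.

\begin{prop}\label{approx_prop}
Let $h$ be an adelic form on $X$. Assume that there exists a positive $\mu\in E^+$ such that for every $\ell$ the element $h_\ell$ lies in the $G(\QQ_\ell)$-orbit of $\mu$. Then $h$ is isomorphic to a polarization of $X$.
\end{prop}
\begin{proof}
Put $a=\nu(\mu)$, and write $h_\ell=g_\ell^\dagger\mu g_\ell$ with $g_\ell\in G(\QQ_\ell)$.

First, we show that $(g_\ell)$ can be chosen in $G(\AA_{\QQ,f})$. The order $\End(X)$ defines models of $G$ and $Y_a$ over $\ZZ[1/M]$ for some $M$. The orbit map $G\to Y_a$ of $\mu$ is a torsor under a connected group. If we enlarge $M$, it extends to a torsor under a smooth group scheme with connected fibers over $\ZZ[1/M]$, and $h_\ell\in Y_a(\ZZ_\ell)$ for $\ell\nmid M$. By Lang's theorem and the Hensel lemma, for such $\ell$ we may take $g_\ell\in G(\ZZ_\ell)$.

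If $t_i=1$, then $Y_{i,a_i}$ is a point, and we may take the $i$-th component of every $g_\ell$ equal to $1$. Let $G'$ be the product of the remaining factors of $G$. These factors are non-compact at infinity, and $G'(\AA_{\QQ,f})\cap\prod_\ell U_\ell$ is an open subgroup of $G'(\AA_{\QQ,f})$. By Theorem~\ref{sc_thm}.(3), there exists $\gamma\in G'(\QQ)$ such that $\gamma=g_\ell u_\ell$ with $u_\ell\in U_\ell$ for all $\ell$. Put
\[\lambda=\gamma^\dagger\mu\gamma\in S(X)\otimes\QQ.\]
This element is positive. For every $\ell$ we have $\lambda=u_\ell^\vee h_\ell u_\ell\in S(X)\otimes\ZZ_\ell$. Hence $\lambda\in S(X)$, and $\lambda$ is a polarization isomorphic to $h$.
\end{proof}

\subsection{Positive points.}
We now construct $\mu$ one factor at a time. Fix $i$, and put $L=K_i^+$.

\begin{lemma}\label{CH_lemma}
Assume that $\KK_i\neq\RR$, and let $a\in L$ be totally positive. Then $Y_{i,a}(L)$ contains a positive element, and for every finite place $v$ the group $G_i(L_v)$ acts transitively on $Y_{i,a}(L_v)$.
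\end{lemma}
\begin{proof}
The stabilizers are simply connected, so the second statement follows from Theorem~\ref{sc_thm}.(1).

If $\KK_i=\HH$, then $a=\Nrd(u)$ for some $u\in E_i^*$. The element $u^\dagger u$ is positive and has norm $a$.

Assume that $\KK_i=\CC$. Let $H$ be the unitary group $\{u\mid u^\dagger u=1\}$ over $L$. By Hilbert's Theorem 90 for $E_i^*$, the set $H^1(L,H)$ classifies invertible elements of $E_i^+$ up to $x\mapsto u^\dagger xu$, and the same is true over $L_v$. The derived group of $H$ is simply connected, and the quotient is the norm one torus of $K_i/L$. Thus
\[P(H)=\ZZ/2\ZZ,\qquad P_v(H)=L_v^*/N_{K_i/L}(K_i\otimes_L L_v)^*,\]
and $\kappa_v(x)$ is the class of $\nu_i(x)$.

For a finite place $v$ let $c_v$ be the class such that $\kappa_v(c_v)$ is the class of $a$. For a real place let $c_v$ be trivial. Since $a$ is totally positive, the Hilbert reciprocity law gives $\sum_v\kappa_v(c_v)=0$. By Theorem~\ref{Kottwitz_thm}, there exists $x\in E_i^+$ with these local classes. This element is positive, and $a/\nu_i(x)$ is a local norm from $K_i$ at every place. By the Hasse norm theorem, $a/\nu_i(x)=N_{K_i/L}(b)$ for some $b\in K_i^*$. The field $K_i$ has no real places; therefore, $b=\Nrd(u)$ for some $u\in E_i^*$. The element $u^\dagger xu$ is positive and has norm $a$.
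\end{proof}

\begin{lemma}\label{R_lemma}
Assume that $\KK_i=\RR$. Let $x\in E_i^+$ be an invertible element such that all the numbers $\ind_v(x)$ are even and their sum is divisible by $4$. Then there exists a positive $\mu\in E_i^+$ that lies in the $G_i(L_v)$-orbit of $x$ for every finite place $v$.
\end{lemma}
\begin{proof}
If $t_i=1$, then $x$ is positive. Assume that $t_i\geq 2$. By~\eqref{sign_eq}, the element $a=\nu_i(x)$ is totally positive. Let $H\subset G_i$ be the stabilizer of $x$. For a real place $v$ the positive definite matrices in $Y_{i,a}(L_v)$ form a single orbit. Let $c_v\in H^1(L_v,H)$ be its class. For a finite place let $c_v$ be trivial.

We claim that $P(H)=\ZZ/2\ZZ$, and that for a real place $v$ the image of $\kappa_v(c_v)$ in $P(H)$ is $\ind_v(x)/2$. Suppose that $t_i\geq 3$. Then $\kappa_v$ is the boundary map to $H^2(\RR,\mu_2)$ of the spin covering. It sends $c_v$ to the difference of the Hasse invariants of the two quadratic forms~\cite[III.3.2]{Se}. The Hasse invariant of a real form with $j$ negative eigenvalues is $j(j-1)/2$, and for even $j$ it is congruent to $j/2$ modulo $2$. Suppose that $t_i=2$. Then $x$ is definite at every real place. Hence $H$ is a one-dimensional torus that is compact at these places, and $P_v(H)=P(H)=\ZZ/2\ZZ$. The class $c_v$ is non-trivial if and only if $\ind_v(x)=2$. The claim is proved.

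It follows that $\sum_v\kappa_v(c_v)=0$, and the family $(c_v)$ comes from a class $c\in H^1(L,H)$. The image of $c$ in $H^1(L,G_i)$ is trivial at every place, so it is trivial by Theorem~\ref{sc_thm}.(2). Thus $c$ corresponds to an orbit in $Y_{i,a}(L)$. Any point $\mu$ of this orbit has the required properties.
\end{proof}

\subsection{Proofs of the general theorems.}
\begin{proof}[Proof of Theorem~\ref{LG_thm}]
If $\lambda=u_\ell^\vee h_\ell u_\ell$ is a polarization, then $\nu(\lambda)=N(u_\ell)\nu(h_\ell)$, and $\nu(\lambda)$ is totally positive. Hence the condition is necessary.

Conversely, assume that it holds. Replacing $h$ by an isomorphic form, we may assume that there exists a totally positive $a\in K^+$ such that $\nu(h_\ell)=a$ for all $\ell$. By Section~\ref{Tate_sec}, none of the $\KK_i$ is equal to $\RR$. By Lemma~\ref{CH_lemma}, there exists a positive $\mu\in Y_a(\QQ)$, and every $h_\ell$ lies in the $G(\QQ_\ell)$-orbit of $\mu$. Now apply Proposition~\ref{approx_prop}.
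\end{proof}

\begin{proof}[Proof of Theorem~\ref{index_thm}]
By~\eqref{sign_eq}, the element $\nu(h)$ is totally positive. Apply Lemma~\ref{CH_lemma} to $\nu_i(h)$ if $\KK_i\neq\RR$, and Lemma~\ref{R_lemma} to the $i$-th component of $h$ if $\KK_i=\RR$. We get a positive $\mu\in E^+$ that lies in the $G(\QQ_\ell)$-orbit of $h$ for every $\ell$. The theorem follows from Proposition~\ref{approx_prop}.
\end{proof}

\section{Products with the dual variety}
\subsection{The hyperbolic form.}
The Poincar\'e bundle on $A\times A^\vee$ defines a symmetric isomorphism
\[h_A:A\times A^\vee\to(A\times A^\vee)^\vee=A^\vee\times A,\]
which interchanges the factors. The automorphism $u=(1,-1)$ satisfies $u^\vee h_Au=-h_A$. Hence at every real place exactly half of the eigenvalues of $h_A$ are negative. Since $A^\vee$ is isogenous to $A$, this means that
\begin{equation}\label{hyp_eq}
\ind_v(h_A)=t_i(A)\quad\text{for every real place }v\text{ of }K_i^+.
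\end{equation}

\begin{proof}[Proof of Corollary~\ref{any_field}]
The product of $n$ copies of $h_A$ has index $nt_i(A)$ at every real place of $K_i^+$. By Theorem~\ref{index_thm}, it is isomorphic as an adelic form to a polarization of $(A\times A^\vee)^n$. This polarization is invertible at every prime; therefore, it is principal.
\end{proof}

\subsection{Direct factors.}
Let $A$ be an abelian variety over $\FF_q$. Let $\Pi_1$ be a set of representatives for the Galois orbits of the non-real roots $\pi$ of $f_A$ such that the $\pi$-isotypic part of $A$ has odd dimension. For $\pi\in\Pi_1$ a simple variety $B_\pi$ with Weil number $\pi$ has odd dimension. By Theorem~\ref{Howe_thm}, we may choose $B_\pi$ to be principally polarized. Put $B=\prod_{\pi\in\Pi_1}B_\pi$, and let $\lambda_B$ be a principal polarization of $B$.

\begin{prop}\label{factor_prop}
There exists an abelian variety $C$ isogenous to $A\times B$ such that $A\times C$ has a principal polarization.
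\end{prop}
\begin{proof}
Put $C_0=A^\vee\times B$, and consider the symmetric isomorphism $h=h_A\times(-\lambda_B)$ on $X=A\times C_0$. We extend endomorphisms of $C_0$ to $X$ by the identity on $A$. We claim that there exist a totally positive $a\in K^+$ and $c=(c_\ell)\in(\End^\circ(C_0)\otimes\AA_{\QQ,f})^*$ such that
\begin{equation}\label{c_eq}
N(c_\ell)\nu(h)=a\quad\text{for all }\ell.
\end{equation}

The polynomials $f_{C_0}$ and $f_X$ have the same roots. Hence every finite id\`ele of $K$ is the reduced norm of some $c$. If $\pi$ is real, then $N_\pi=\Nrd$, and we can take $a_\pi=1$. Assume that $\pi$ is not real. By~\eqref{hyp_eq}, the sum of $\ind_v(h)$ over the real places of $K_\pi^+$ is equal to
\[(t_\pi(A)+t_\pi(B))[K_\pi^+:\QQ].\]
This is the dimension of the $\pi$-isotypic part of $A\times B$, and it is even. By~\eqref{sign_eq}, the element $\nu_\pi(h)$ is negative at an even number of real places. Let $z$ be the id\`ele of $K_\pi^+$ that is equal to $\nu_\pi(h)$ at the finite places and to $1$ at the real places. By the reciprocity law, the Artin symbol of $z$ for the extension $K_\pi/K_\pi^+$ is trivial. Thus $z\cdot N_{K_\pi/K_\pi^+}(b)=a_\pi$ for some id\`ele $b$ of $K_\pi$ and some $a_\pi\in K_\pi^+$. Looking at the real places, we see that $a_\pi$ is totally positive. The claim follows.

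The lattices $c_\ell^{-1}T_\ell(C_0)$ are Galois invariant and almost all of them are equal to $T_\ell(C_0)$. The lattice $c_p^{-1}M_*(C_0)$ is a \Die module. Hence there exist an abelian variety $C$ and a quasi-isogeny $C\to C_0$ that identifies the Tate and \Die modules of $C$ with these lattices (see, for example,~\cite[Section 2]{Ry}). We use this quasi-isogeny to identify $A\times C$ with $X$ up to isogeny. By Tate's theorem, $c_\ell$ is an invertible element of $\Hom(A\times C,X)_\ell$. Therefore $(c_\ell^\vee hc_\ell)$ is a principal adelic form on $A\times C$. By~\eqref{c_eq} and Theorem~\ref{LG_thm}, it is isomorphic to a polarization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
By Section~\ref{Tate_sec}, none of the $\KK_\pi$ is equal to $\RR$, and the assumption of $(2)$ says that all the numbers $t_\pi(A)$ are even. Thus $(1)$ and $(2)$ follow from Corollary~\ref{any_field}. Since $B$ is an isogeny factor of $A$, part $(3)$ follows from Proposition~\ref{factor_prop}.
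\end{proof}

\section{Varieties without principal polarizations}
\subsection{A lattice that is not self-dual.}
Let $K$ be a CM-field of degree $d>2$, and let $\ell$ be a prime unramified in $K$. Put $K_\ell=K\otimes\QQ_\ell$, $\OO=\OO_K\otimes\ZZ_\ell$, and
\[T=\ZZ_\ell+\ell\OO.\]
The dual of $T$ with respect to the pairing $\Tr(x\bar y)$ is
\[T^\vee=\{x\in\ell^{-1}\OO\mid\Tr(x)\in\ZZ_\ell\}.\]

\begin{lemma}\label{lattice_lemma}
If $y\in K_\ell$ and $yT^\vee\subset T$, then $y\in\ell^2\OO$.
\end{lemma}
\begin{proof}
Since $\OO\subset T^\vee$, the image of $y\OO$ in $\OO/\ell\OO$ is an ideal contained in $\FF_\ell$. Such an ideal is zero, so $y=\ell y'$ with $y'\in\OO$. Let $z$ be the image of $y'$ in $\OO/\ell\OO$, and let $W\subset\OO/\ell\OO$ be the kernel of the trace. Then $zW\subset\FF_\ell$.

If $zW\neq 0$, then $z$ is a unit and $\dim zW=d-1>1$, which is impossible. Hence $zW=0$. If $z\neq 0$, then the annihilator of $z$ is a proper ideal that contains the hyperplane $W$; therefore, $W$ is an ideal. This contradicts the non-degeneracy of the trace form. Thus $z=0$.
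\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp_thm}]
We work over $\FFF_q$. If there are no non-zero homomorphisms between $X_1$ and $X_2$, then a principal polarization of $X_1\times X_2$ is a product of principal polarizations. Hence we may assume that $A_0$ is $\pi$-isotypic. The field $K=\QQ(\pi)$ has degree greater than $2$, so it is a CM-field. Let $t$ be the multiplicity of $\pi$. For $\ell\neq p$ we have $V_\ell(A_0)\cong K_\ell^t$.

The units of $K^+$ fall into finitely many classes modulo squares. By the Chebotarev density theorem, there exists a finite set $\Sigma$ of odd primes, different from $p$ and unramified in $K$, with the following property: a unit of $K^+$ that is a square in $K^+\otimes\QQ_\ell$ for all $\ell\in\Sigma$ is a square in $K^+$. Over $\FFF_q$ we can choose $A$ isogenous to $A_0$ such that
\[T_\ell(A)=T^t\subset K_\ell^t\quad\text{for all }\ell\in\Sigma.\]

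Let $n$ be odd, and put $s=nt$. Let $h$ be the product of $n$ copies of $h_A$ on $X=(A\times A^\vee)^n$. Suppose that $\lambda$ is a principal polarization of $X$. Then $w=h^{-1}\lambda$ is an automorphism of $X$, and
\[\eps=\Nrd(w)=\nu(\lambda)/\nu(h)\]
is a unit of $K^+$. Since $s$ is odd, \eqref{sign_eq} and~\eqref{hyp_eq} show that $\eps$ is totally negative.

Let $\ell\in\Sigma$. We identify $V_\ell((A^\vee)^n)$ with $K_\ell^s$ in such a way that the Weil pairing with $V_\ell(A^n)=K_\ell^s$ is $\Tr\sum_j x_j\bar y_j$. Then $T_\ell(X)=T^s\oplus(T^\vee)^s$. Since $\lambda$ is symmetric, $w$ is self-adjoint for the pairing defined by $h$. Therefore $w$ acts on $T_\ell(X)$ by a block matrix
\begin{equation}\label{block_eq}
w=\begin{pmatrix}P&Q\\ R&\overline{P}^{\,\mathrm t}\end{pmatrix}.
\end{equation}
The entries of $P$ lie in $T$, and the entries of $R$ lie in $T^\vee\subset\ell^{-1}\OO$. By Lemma~\ref{lattice_lemma}, the entries of $Q$ lie in $\ell^2\OO$. It follows that
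\[\eps=\det\begin{pmatrix}P&\ell^{-1}Q\\ \ell R&\overline{P}^{\,\mathrm t}\end{pmatrix}
\equiv\det P\cdot\overline{\det P}\pmod{\ell\OO}.\]
Since $\det P\in\ZZ_\ell+\ell\OO$, the unit $\eps$ is congruent modulo $\ell$ to the square of an integer. As $\ell$ is odd, $\eps$ is a square in $K^+\otimes\QQ_\ell$. By the choice of $\Sigma$, it is a square in $K^+$. This is impossible for a totally negative element.
\end{proof}

\subsection{An abelian surface over $\FF_7$.}
Let $\omega$ be a primitive cube root of unity. The numbers $\pi_1=1+3\omega$ and $\pi_2=1+\sqrt{-6}$ are ordinary Weil numbers over $\FF_7$, with minimal polynomials
\[f_1(t)=t^2+t+7\quad\text{and}\quad f_2(t)=t^2-2t+7.\]
In the ring $\ZZ[\omega]\times\ZZ[\sqrt{-6}]$ consider the ideal $\m=(3)\times(3,\sqrt{-6})$ and the subring $D=\ZZ+\m$. This subring contains $F=(\pi_1,\pi_2)$ and $V=7/F$. Hence $D$ is an ordinary Deligne module. By~\cite{Del}, there is an abelian surface $A$ over $\FF_7$ such that $T_\ell(A)\cong D\otimes\ZZ_\ell$ for all $\ell\neq 7$.

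\begin{prop}\label{example_prop}
The surface $A$ is not a direct factor of a principally polarized abelian variety of dimension at most $4$ over $\FF_7$.
\end{prop}
\begin{proof}
The ring $T=D\otimes\ZZ_3$ is local with maximal ideal $\m_3=\m\otimes\ZZ_3$. The quotient of its normalization by $T$ has order $9$ and is killed by $\m_3$. Hence $T$ is not Gorenstein, and its dual lattice $T^\vee$ is not isomorphic to $T$. Both lattices have endomorphism ring $T$, so they are indecomposable $\ZZ_3[F]$-modules.

Suppose that $X=A\times C$ has a principal polarization $\lambda$, and $\dim X\leq 4$. Then $T_3(X)$ is self-dual and has $T$ as a direct summand. By the Krull--Schmidt theorem, $T_3(X)\cong T\oplus T^\vee$. In particular, $X$ is isogenous to $A\times A^\vee$. Let $h\in S(X)$ be the pull-back of $h_A$ under an isogeny, and put
\[\eps=\nu_{\pi_1}(\lambda)/\nu_{\pi_1}(h)\in\QQ^*.\]
By~\eqref{sign_eq} and~\eqref{hyp_eq}, we have $\eps<0$. We show that $\eps$ is a local norm from $\QQ(\omega)$ at every prime $\ell$, which contradicts the Hilbert reciprocity law. There is nothing to prove at the split primes, and these include $7$. At any other prime we may replace $h$ by the pull-back of $h_A$ under any Frobenius equivariant isomorphism $V_\ell(X)\cong V_\ell(A\times A^\vee)$, because this changes $\eps$ by a local norm.

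Let $\ell$ be inert. Since $f_1-f_2=3t$, the $\pi_1$-parts of $T_\ell(X)$ and $T_\ell(A\times A^\vee)$ are direct summands. Both are free of rank $2$ over $\ZZ_\ell[\pi_1]=\ZZ_\ell[\omega]$. If we identify them, then $\lambda$ and $h$ are perfect pairings on the same lattice. So $\eps$ becomes an $\ell$-adic unit, and a unit is a local norm.

Let $\ell=3$. We identify $T_3(X)$ with $T\oplus T^\vee=T_3(A\times A^\vee)$. Then the automorphism $w=h^{-1}\lambda$ has the form~\eqref{block_eq} with blocks of size $1$ and $P\in T$. We have $QR\in\m_3$, since otherwise $T$ would be a direct summand of $T^\vee$. The determinant $P\overline{P}-QR$ is a unit; therefore, $P\equiv\pm1\pmod{\m_3}$ and $\det w\in 1+\m_3$. The $\pi_1$-component of $\det w$ is $\eps$. It lies in $1+3\ZZ_3$, so it is a square. The proposition is proved.
\end{proof}

\end{document}
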